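\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}

\title{\bf Universal Amplitude Ratios under Multiple and Repeated Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher renormalization is known to be involutory for critical exponents, and the same has been reported for several universal amplitude ratios under one symmetric constraint.
Here we treat the entire equation of state of a critical point with $n$ relevant fields, under any finite sequence of regular analytic constraints, with or without symmetry or fine tuning.
Under a non-degeneracy condition, we show that hyperscaling leaves at most $2^n$ possibilities for the constrained exponents.
If the exponents have no resonances, they also fix every universal ratio, and a combination of amplitudes is involutory if and only if it is universal.
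If there are $r$ resonances, two constraints can restore all the exponents while shifting $r$ universal quantities continuously.
For symmetric constraints at an ordinary critical point with $0<\alpha<1$, involution fails exactly when $1/(1-\alpha)$ is an integer, as it is for the Baxter--Wu model.
\end{abstract}

\newpage

\section{Introduction}

A universality class is recognized by its critical exponents and its amplitude ratios \cite{PHA,PeVi02}.
Calculations of these usually refer to an ideal system in which all fields are prescribed.
In the laboratory some densities, such as an impurity concentration, are prescribed instead, and their conjugate fields adjust.
Building on Ref.~\cite{EsGa67}, Fisher \cite{Fi68} showed that for $\alpha>0$ one such constraint changes the exponents to
\begin{equation}
 \alpha_X=-\frac{\alpha}{1-\alpha},\qquad
 (\beta_X,\gamma_X,\nu_X)=\frac{(\beta,\gamma,\nu)}{1-\alpha}.
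 \label{fisher}
\end{equation}
Imry, Entin-Wohlman and Bergman considered more general constraints and found special points at which the ideal exponents reappear \cite{IEB}.
Exponents in the presence of several constraints or several relevant fields were studied by Griffiths and Wheeler \cite{GrWh70} and by Capel, den Ouden and Perk \cite{COP}.
Mryglod and Folk obtained corrections to scaling and argued that Fisher's exponents should be expected for arbitrary constraints \cite{MrFo01}.
Logarithmic corrections were treated in Ref.~\cite{KHF}.

The work closest to ours is that of Izmailian and Kenna \cite{IK1,IK2}.
For one constraint which respects the spin-reversal symmetry, they gave transformation formulae for eight amplitude ratios and observed that these, like Eq.(\ref{fisher}), are their own inverses.
Individual amplitudes lack this property, and they put forward the hypothesis that universality is the reason for the difference.

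That a formula is its own inverse does not yet say what happens when a system is constrained twice.
A second constraint brings back the ideal exponents only if it is tuned, and terms which are normally negligible may then matter.
Here we determine the outcome for all amplitudes at once and for any number of fields and constraints.
We prove the hypothesis of Ref.~\cite{IK1} for non-resonant exponents and show that involution fails for resonant ones.

Let $f(g)$ be the singular part of the logarithm of the ideal partition function per unit volume, which we call the free energy.
Its arguments $g=(g_1,\dots,g_n)$ are the relevant scaling fields, and $x=\nabla f$ are the conjugate densities.
If $g_i$ has renormalization-group eigenvalue $y_i$ in $d$ dimensions, we give it the \emph{weight} $w_i=y_i/d$, with $0<w_i<1$, and we give $x_i$ the weight $1-w_i$.
The weight of a monomial is the sum of the weights of its factors.
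The dilation $\cD_s$ multiplies each variable of weight $\omega$ by $s^\omega$.

We assume the usual scaling of the free energy and correlation length,
\begin{equation}
 s^{-1}f(\cD_sg)\to Y(g),\qquad
 s^{1/d}\xi(\cD_sg)\to\Xi(g)\in(0,\infty)\qquad (s\to0).
 \label{scaling}
\end{equation}
The limits hold locally uniformly, the first with all derivatives, on a dilation-invariant region $\Omega$.
This is an open set, to which one side of a smooth boundary such as a coexistence line may be adjoined.
Corrections to scaling are therefore allowed.

The set $\Lambda$ of points $(g,\nabla Y(g))$, each labelled by $\Xi(g)$, is the \emph{scaling limit}.
An \emph{amplitude combination} is any number computed from a scaling limit.
It is \emph{universal} if it is unaffected by the metric factors
\begin{equation}
 g_i\to K_ig_i,\qquad x_i\to x_i/K_i,\qquad K_i\ne0.
 \label{metric}
\end{equation}
The sign of $K_i$ merely decides which side of the transition is called positive.

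The products $g_ix_i$ always have weight one.
We call any other monomial in $g$ and $x$ of weight one a \emph{resonance}, and denote the number of resonances by $r$.
The ideal system is \emph{non-degenerate} if no nonzero polynomial whose terms have a common weight $\omega\le1$ vanishes on the whole of $\Lambda$.
In Section~3.3 we check, from the published exponents, that the three-dimensional Ising class is non-degenerate and has $r=0$.

Primes denote the scaling fields and singular densities of the constrained system.
We say that it \emph{obeys hyperscaling} with weights $w_i'\in(0,1)$ if
\begin{equation}
 g_i'=O\bigl(\xi^{-dw_i'}\bigr),\qquad
 x_i'=O\bigl(\xi^{-d(1-w_i')}\bigr)
 \label{hyper}
\end{equation}
as criticality is approached along each path $\cD_sg$ with $g\in\Omega$.
These are only bounds, and no constrained scaling function is assumed to exist.
Finally, for a subset $I$ of $\{1,\dots,n\}$ with complement $J$, the partial Legendre transformation is
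\begin{equation}
 \cF_I:\qquad g'=(x_I,g_J),\qquad x'=(-g_I,x_J),\qquad Y'=Y-g_I\cdot x_I.
 \label{FI}
\end{equation}
For the thermal field alone, $w_t=1/(2-\alpha)\to1-w_t$ reproduces Eq.(\ref{fisher}).

Our results are as follows, constraints being analytic and regular in the sense of Section~2.
\begin{enumerate}
\item[(A)]
\emph{Suppose that a non-degenerate system obeys hyperscaling after some finite sequence of constraints.
Then there is a subset $I$ such that, after relabelling, $w_i'=1-w_i$ for $i\in I$ and $w_i'=w_i$ otherwise.
If $r=0$, the constrained scaling limit is $\cF_I\Lambda$ up to metric factors.
Every subset $I$ occurs.}
\item[(B)]
\emph{Call two successive constraints on a non-degenerate system a restoring pair if the outcome obeys hyperscaling with the ideal weights.
If $r=0$, an amplitude combination is returned to its ideal value by every restoring pair if and only if it is universal.
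If $r>0$, there are restoring pairs which shift $r$ universal quantities independently.}
\item[(C)]
\emph{Consider symmetric constraints at an ordinary critical point with $0<\alpha<1$ and $\gamma>0$, degenerate or not.
Restoration of the exponents implies restoration of all universal ratios if and only if $1/(1-\alpha)$ is not an integer.}
\end{enumerate}
In the symmetric case we also classify the outcomes which violate hyperscaling, and we evaluate the standard ratios, several of which differ from those of Ref.~\cite{IK1}.
The appendix shows that generic constraints do preserve hyperscaling, and identifies the subset $I$ which they select.

The tools are borrowed.
Canonical transformations are well established in thermodynamics \cite{BaVa01}, as are generating families and expansions by weight in singularity theory \cite{AGV}.
Resonances among scaling fields go back to Wegner \cite{We72}.
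The Legendre transformation (\ref{FI}) and the marginal perturbations of Section~3.1 have counterparts in the multi-trace deformations of large-$N$ field theories \cite{KW}.

\section{Fisher Renormalization for General Constraints}

Let $v$ denote $n$ controlled fields and $u$ denote $k$ hidden ones, all measured from the critical point.
We adopt Fisher's assumption \cite{Fi68} that the ideal fields are analytic functions $g=G(v,u)$, with $G(0,0)=0$.
The correlation length is $\xi(G)$, and the free energy at prescribed $u$ is $f(G)$ plus an analytic background.

The densities conjugate to $u$ are required to equal $X=\partial W/\partial u$, where $W(v,u)$ is analytic.
For $k=1$ every analytic $X$ is of this form, and for any $k$ so is a set of fixed densities.
If $-W$ is absorbed into the background, the constraint says that
\begin{equation}
 F(v,u)=P(v,u)+f[G(v,u)]
 \label{family}
\end{equation}
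is stationary in $u$.
The stationary value is the constrained free energy, and $y=\partial F/\partial v$ are the constrained densities.
At the origin $P_u=0$, because the critical point satisfies the constraint.
Measuring $F$ and $y$ from their critical values, we also have $P=P_v=0$ there.

The constraint is \emph{regular} if
\begin{equation}
 \det\frac{\partial(G,P_u)}{\partial(v,u)}\ne0\quad\mbox{at the origin}.
 \label{regular}
\end{equation}
In the notation of Ref.~\cite{IK1} this reads $a_1d_2J_0\ne0$, which is needed there too.

The constrained states satisfy
\begin{equation}
 g=G(v,u),\qquad P_u+G_u^{\rm T}x=0,\qquad y=P_v+G_v^{\rm T}x,
 \label{three}
\end{equation}
with $x=\nabla f(g)$.
If $g$ and $x$ are regarded as independent, these equations contain nothing singular.
By Eq.(\ref{regular}) and the implicit function theorem, the first two determine $v$ and $u$ as analytic functions of $(g,x)$, and the third then determines $y$.
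They also give
\[
 dP=P_v\cdot dv+P_u\cdot du=y\cdot dv-x\cdot dg.
\]

A further constraint acts on $(v,y)$ in the same way.
The case $k=0$ is a choice of scaling fields together with the subtraction of a background.
Any finite sequence of such steps is therefore described by one analytic map $\Phi(g,x)=(g',x')$ which fixes the origin.
With $P$ now the sum of the analytic terms, the free energy is $f'=f+P$ and
\begin{equation}
 x'\cdot dg'-x\cdot dg=dP,\qquad
 \sum_i dx_i'\wedge dg_i'=\sum_i dx_i\wedge dg_i.
 \label{canonical}
\end{equation}
Thus $\Phi$ is a canonical transformation, and in particular its Jacobian determinant is one.

For example, the choice
\begin{equation}
 G=(u,v_J),\qquad P=-v_I\cdot u
 \label{fix}
\end{equation}
is regular.
It prescribes the densities $x_I=v_I$ and gives $\Phi=\cF_I$ exactly.
This proves the last sentence of (A).

\subsection{Scaling Limit of the Constrained System}

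We now prove the rest of (A).
Fix $g\in\Omega$ and write the ideal state with fields $\cD_sg$ as $\cD_sz_s$.
By Eq.(\ref{scaling}), $z_s\to z_0=(g,\nabla Y(g))$, and $\xi^{-d}/s$ has a finite positive limit.

Let $\psi$ be one of the $2n$ components of $\Phi$, and let $\omega'<1$ be the weight which Eq.(\ref{hyper}) assigns to it.
That bound says $\psi(\cD_sz_s)=O(s^{\omega'})$.
Let $\omega$ be the lowest weight present in the Taylor series of $\psi$, and let the polynomial $\psi_\omega$ collect the terms of that weight.
Then
\begin{equation}
 s^{-\omega}\psi(\cD_sz)\to\psi_\omega(z)
 \label{lowest}
\end{equation}
uniformly for bounded complex $z$, and hence with all derivatives.
If $\omega<\omega'$, comparison with the bound gives $\psi_\omega(z_0)=0$ for every $g\in\Omega$.
This contradicts non-degeneracy, so $\omega\ge\omega'$.

Let $\cD_s'$ be the dilation with the primed weights.
Since $\omega\ge\omega'$ for every component, the limit
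\begin{equation}
 \Phi_0=\lim_{s\to0}\,{\cD_s'}^{-1}\circ\Phi\circ\cD_s
 \label{limit}
\end{equation}
exists with all derivatives.
Each of its components is a polynomial, all of whose terms have exactly the weight assigned to that component.
The rescaled constrained states converge to $\Phi_0(z_0)$, so the constrained scaling limit exists and equals $\Phi_0\Lambda$.
The derivatives of these states with respect to $g$ converge as well.
By the inverse function theorem, so do the rescaled response functions of every order, wherever the limiting matrix $\partial g'/\partial g$ along $\Lambda$ is invertible.

Both dilations multiply the two-form in Eq.(\ref{canonical}) by $s$.
The maps in Eq.(\ref{limit}) are therefore canonical for every $s$, and so is $\Phi_0$.
Its linear part is consequently invertible.
Since this part connects only variables of equal weight, the lists $\{w_i',1-w_i'\}$ and $\{w_i,1-w_i\}$ coincide, multiplicities included.
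This is the statement about exponents in (A).

Now let $r=0$.
Take any one of the variables, $\zeta$, and let $\bar\zeta$ be its conjugate.
If a monomial $M$ has the same weight as $\zeta$, then $M\bar\zeta$ has weight one.
It must then equal $\zeta\bar\zeta$, so $M=\zeta$.
Hence each pair of components of $\Phi_0$ has the form $g_i'=K\zeta$, $x_i'=\tilde K\bar\zeta$.
By invertibility, different $i$ use different conjugate pairs.
Eq.(\ref{canonical}) gives $K\tilde K=1$ if $\zeta$ is a field and $K\tilde K=-1$ if it is a density.
So $\Phi_0$ is $\cF_I$ followed by metric factors.
Integrating the first of Eqs.(\ref{canonical}) gives $s^{-1}P(\cD_sz)\to-g_I\cdot x_I$, so the rescaled free energy tends to the function $Y'$ of Eq.(\ref{FI}).
This completes the proof of (A).

\subsection{Symmetric Constraints}

In the setting of Refs.~\cite{Fi68,IK1} we can dispense with both hyperscaling and non-degeneracy.
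Here $g=(t,h)$ and $x=(e,m)$, the free energy is even in $h$, and $\Omega$ is the half-plane $h\ge0$ without the origin.
We take $0<\alpha<1$ and $\gamma>0$, which means that $w_t$ and $w_h$ both exceed $1/2$.
In the scaling limit at $h=0$,
\begin{equation}
 e=\pm a_\pm|t|^{1-\alpha},\qquad a_\pm=\frac{A_\pm}{1-\alpha},\qquad \xi=N_\pm|t|^{-\nu},
 \label{zero}
\end{equation}
where $\pm$ is the sign of $t$ and $A_\pm>0$ are the specific-heat amplitudes.

A constraint is \emph{symmetric} if $P$ and the thermal component of $G$ are even in the applied magnetic field, while the magnetic component of $G$ is odd.
For any sequence of such constraints, $\Phi$ commutes with $(h,m)\to(-h,-m)$ and maps $h=0$ onto $h'=0$.
On that hyperplane Eq.(\ref{canonical}) reads $de'\wedge dt'=de\wedge dt$.
Contracting with $\partial/\partial m$ shows that $t'$ and $e'$ do not depend on $m$ there.
By parity,
\begin{equation}
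 t'=T(t,e)+O(h^2,hm),\qquad e'=E(t,e)+O(h^2,hm),
 \label{TE}
\end{equation}
with $T_tE_e-T_eE_t=1$.
Similarly
\[
 h'=h\,(K+\dots),\qquad m'=m\,(K^{-1}+\dots)+O(h),
\]
where dots denote analytic terms which vanish at the origin.

The monomials $h^2$ and $hm$ have weight at least one, and $h$ has greater weight than $m$.
All of the error terms above therefore drop out of the scaling limit, in which $h'=h$ and $m'=m$ up to a metric factor.

Let $\ell$ be the order of the zero of $T(0,e)$, with $\ell=\infty$ if this function vanishes identically.
Then
\begin{equation}
 T=t\,(b+\dots)+e^\ell(c+\dots),\qquad c\ne0,
\end{equation}
the second term being absent for $\ell=\infty$.

If $\ell=1$, then $T\simeq ce$, because $e$ has lower weight than $t$.
As $T(0,e)$ is invertible, a background depending on $t'$ can be subtracted so that $E(0,e)=0$.
The Jacobian condition then gives $E=t\,(-1/c+\dots)$.

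If $\ell\ge2$, the Jacobian condition gives $bE_e(0,0)=1$, so $b\ne0$ and $E\simeq e/b$.
The two terms of $T$ have weights $w_t$ and $\ell(1-\alpha)w_t$, and the one of lower weight dominates.

Up to constant factors, the complete list of scaling limits is therefore
\begin{align}
 (t',e')&=(e,\,-t) && \mbox{if } \ell=1, \label{caseF}\\
 (t',e')&=(e^\ell,\,e) && \mbox{if } 1<\ell<1/(1-\alpha), \label{caseV}\\
 (t',e')&=(t+\kappa e^\ell,\,e) && \mbox{if } \ell=1/(1-\alpha), \label{caseR}\\
 (t',e')&=(t,\,e) && \mbox{if } \ell>1/(1-\alpha), \label{caseI}
\end{align}
where $\kappa=c/b$.
The first line is ordinary Fisher renormalization and is generic.
The last is the ideal system.

In the second line, an even $\ell$ puts both phases on the same side of $t'=0$, so that varying $t'$ does not carry the system continuously through the transition.
For odd $\ell$, Eq.(\ref{zero}) gives
\begin{equation}
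 \alpha'=1-\frac1\ell,\qquad \nu'=\frac{\nu}{\ell(1-\alpha)},\qquad
 \alpha'+d\nu'=1+\frac{1}{\ell(1-\alpha)}>2.
\end{equation}
Hyperscaling is violated, and the exponents are not Fisher's.
Every $\ell$ can be realized (see Eq.(\ref{release}) below), so the hyperscaling assumption in (A) cannot be omitted.

\section{Involution of Universal Quantities}

\subsection{Restoring Pairs and Resonances}

Applying $\cF_I$ twice reverses the signs of $g_I$ and $x_I$, which is a change of metric factors.
On universal quantities, therefore, $\cF_I\cF_{I'}=\cF_{I\triangle I'}$, where $\triangle$ is the symmetric difference.
The $2^n$ transformations form a commutative group of involutions.

Suppose $r=0$.
By Section~2.1, a restoring pair changes $\Lambda$ only through metric factors, so it restores every universal combination.
Conversely, follow Eq.(\ref{fix}) by the regular constraint
\[
 G_i=u_i\ \ (i\in I),\qquad G_j=v_j/K_j\ \ (j\in J),\qquad P=\sum_{i\in I}v_iu_i/K_i.
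\]
Eqs.(\ref{three}) give $g_i'=K_ig_i$ and $x_i'=x_i/K_i$ for all $i$.
Every set of metric factors is thus produced by a restoring pair, and a combination which is always restored must be universal.
This is the first half of (B).

Suppose next that there are resonances $H_1,\dots,H_r$, and put $H(g,x)=\sum_a\epsilon_aH_a(g,x)$.
First prescribe all $n$ densities by Eq.(\ref{fix}).
Then impose
\[
 G=u,\qquad P=v\cdot u-H(v,u),
\]
which is regular for small $\epsilon$.
The combined map is defined by
\begin{equation}
 g=g'-H_x(g',x),\qquad x'=x-H_g(g',x).
 \label{resmap}
\end{equation}
It commutes with $\cD_s$ because $H$ has weight one, so the pair is restoring.
Its scaling function $Y_\epsilon(g')$ is the value of $Y(g)+(g'-g)\cdot x-H(g',x)$ at the stationary point in $g$ and $x$.
For small $\epsilon$ this is well defined near any interior point of $\Omega$.
At $\epsilon=0$ and $K_i=1$, with $x=\nabla Y(g)$, stationarity gives
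\begin{equation}
 \frac{\partial}{\partial K_i}Y_\epsilon(Kg)=g_ix_i,\qquad
 \frac{\partial}{\partial\epsilon_a}Y_\epsilon(Kg)=-H_a(g,x).
 \label{tangent}
\end{equation}

By non-degeneracy, these $n+r$ functions of $g$ are linearly independent.
We can therefore choose interior points $g^{(1)},\dots,g^{(n+r)}$ at which their values form an invertible matrix.
We order the points so that the block formed by the $g_ix_i$ at the first $n$ of them is also invertible.
Then
\[
 (K,\epsilon)\mapsto\bigl(Y_\epsilon(Kg^{(1)}),\dots,Y_\epsilon(Kg^{(n+r)})\bigr)
\]
is locally invertible.
Prescribing the first $n$ values fixes the metric factors locally, in the way that two amplitudes are normally used to normalize an equation of state.
The remaining $r$ values are then universal quantities, and they vary independently with $\epsilon$.

Distant metric factors cannot undo this change.
The rescalings of $Y$ depend on only $n$ parameters, so their values at the chosen points fill a null set in $\mathbb R^{n+r}$.
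By Fubini's theorem, $Y_\epsilon$ is not a rescaling of $Y$ for almost every small $\epsilon$.
This completes the proof of (B).

To prove (C), note that the ideal exponents occur only in Eqs.(\ref{caseR}) and (\ref{caseI}).
If $1/(1-\alpha)$ is not an integer, only the latter is available, and all universal ratios are restored.
If it is an integer $\ell$, first prescribe $e$, which gives the free energy $f_1(e,h)=f-te$.
Then impose the constraint belonging to
\begin{equation}
 F=f_1(u,h)+t'u-\frac{\kappa\,u^{\ell+1}}{\ell+1},
 \label{release}
\end{equation}
namely $\partial f_1/\partial u=\kappa u^\ell-t'$.
Both constraints are of the type considered in Ref.~\cite{IK1}.
Together they give $t'=t+\kappa e^\ell$ and $e'=e$ exactly.

By Eq.(\ref{zero}), the scaling limit at $h=0$ has $t'=\lambda_\pm t$, where
\begin{equation}
 \lambda_+=1+\kappa a_+^\ell,\qquad \lambda_-=1-\kappa(-a_-)^\ell.
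\end{equation}
When both are positive the exponents are the ideal ones, while $A_\pm'=\lambda_\pm^{\alpha-1}A_\pm$ and $N_\pm'=\lambda_\pm^{\nu}N_\pm$.
Since $d\nu=2-\alpha$, the universal ratios $U_0=A_+/A_-$ and $R_\xi=A_+N_+^d$ become
\begin{equation}
 U_0'=\left(\frac{\lambda_-}{\lambda_+}\right)^{1-\alpha}U_0,\qquad
 R_\xi'=\bigl(1+\kappa a_+^\ell\bigr)R_\xi.
 \label{fail}
\end{equation}
The second differs from $R_\xi$ whenever $\kappa\ne0$, which proves (C).

This failure can occur in a stable system.
The Baxter--Wu model in zero field has $\alpha=\nu=2/3$ \cite{BW}, so that $\ell=3$.
Let $\hat e$ be its fluctuating energy density, measured from the critical value, and multiply the Boltzmann weight in volume $V$ by $\exp(-V\kappa\hat e^4/4)$ with $\kappa>0$.
By Laplace's method, the free energy is the maximum of Eq.(\ref{release}) over $u$.
(Since $\alpha>0$, analytic terms of order $t^2$ may be kept in $f$ as corrections to scaling.)
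The function to be maximized is strictly concave, so the transition remains continuous.
The exponents are unchanged, but $R_\xi$ is multiplied by $1+27\kappa A_+^3$, which can take any value above one.

\subsection{The Standard Ratios}

We now evaluate the standard ratios for ordinary Fisher renormalization, Eq.(\ref{caseF}), assuming that $Y_{tt}>0$ on $\Omega$.
Let $m=B|t|^\beta$ at coexistence, $\chi=\Gamma_\pm|t|^{-\gamma}$ at $h=0$, and $m=Dh^{1/\delta}$ at $t=0$.
Besides $U_0$ and $R_\xi$ we consider
\[
 U_2=\frac{\Gamma_+}{\Gamma_-},\qquad U_\xi=\frac{N_+}{N_-},\qquad
 R_c=\frac{A_+\Gamma_+}{B^2},\qquad R_\chi=\frac{\Gamma_+B^{\delta-1}}{D^\delta}.
\]

From $t'=Y_t$, $e'=-t$ and $m'=Y_h$, the singular specific heat and the susceptibility are
\begin{equation}
 C_X=-\frac{1}{Y_{tt}},\qquad \chi_X=Y_{hh}-\frac{Y_{th}^2}{Y_{tt}}.
 \label{resp}
\end{equation}
At $h=0$ we have $|t|=(|t'|/a_\pm)^{1/(1-\alpha)}$.
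The derivative $Y_{th}$ vanishes there for $t>0$ and equals $-\beta B|t|^{\beta-1}$ for $t<0$.
Hence
\begin{gather}
 A_{X\pm}=-\frac{a_\pm^{-1/(1-\alpha)}}{1-\alpha},\qquad
 B_X=Ba_-^{-\beta_X},\qquad N_{X\pm}=N_\pm a_\pm^{\nu_X},\\
 \Gamma_{X+}=\Gamma_+a_+^{\gamma_X},\qquad
 \Gamma_{X-}=(1-\rho)\Gamma_-a_-^{\gamma_X},\qquad
 \rho=\frac{\beta^2B^2}{A_-\Gamma_-}.
\end{gather}
We take the Hessian of $Y$ to be positive definite in the ordered phase, so that $\rho<1$.

The constrained critical isotherm is the curve $Y_t=0$.
By scaling, $Y_t(t,1)\sim\pm a_\pm|t|^{1-\alpha}$ as $t\to\pm\infty$.
This increasing function therefore has exactly one zero $t_0$, and $D_X=Y_h(t_0,1)$.
Euler's relation $Y=w_ttY_t+w_hhY_h$, applied at $(t_0,1)$ and at $(0,1)$, gives the universal number
\begin{equation}
 \sigma\equiv\frac{D_X}{D}=\frac{\min_tY(t,1)}{Y(0,1)}\le1.
\end{equation}

Using $\alpha+2\beta+\gamma=2$ and $\gamma=\beta(\delta-1)$, we obtain
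\begin{align}
 U_{X0}&=U_0^{-1/(1-\alpha)}, &
 R_{X\xi}&=-\frac{R_\xi}{(1-\alpha)^2},\nonumber\\
 U_{X2}&=\frac{U_0^{\gamma_X}U_2}{1-\rho}, &
 R_{Xc}&=-\frac{U_0^{-2\beta_X}R_c}{(1-\alpha)^2},\label{ratios}\\
 U_{X\xi}&=U_0^{\nu_X}U_\xi, &
 R_{X\chi}&=\frac{U_0^{\gamma_X}R_\chi}{\sigma^{\delta}}.\nonumber
\end{align}
The same amplitudes give $\rho_X=-\rho/(1-\rho)$.
The curve $e'=0$ is $t=0$, so $\sigma_X=1/\sigma$.
With these two rules, applying Eqs.(\ref{ratios}) twice gives the identity.

The formula for $U_{X0}$ agrees with Ref.~\cite{IK1}.
The others differ for four reasons.
\begin{itemize}
\item The powers of $U_0$ in $U_{X\xi}$, $R_{Xc}$ and $R_{X\chi}$ already follow from the individual amplitudes of that paper, but are missing from its ratios.
\item Its factor $(1-\alpha)^{-3}$ comes from differentiating $Y$ along the constraint. The stationary value of Eq.(\ref{family}) at $h=0$ is instead $Y-te=-(1-\alpha)Y$.
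\item Its susceptibility is taken at fixed hidden field. Maintaining the constraint adds the last term of Eq.(\ref{resp}), which Mryglod and Folk had noted to be of the same order \cite{MrFo01}.
\item Its critical isotherm is $t=0$, whereas the constraint selects $Y_t=0$.
\end{itemize}

Landau theory provides a check on the algebra, which remains valid at $\alpha=0$.
For
\[
 Y=\tfrac12A_+t^2+\max_m\left(hm-\tfrac12tm^2-\tfrac14\lambda m^4\right)
\]
one has $e=A_+t-m^2/2$ and $A_-=A_++1/(2\lambda)$.
Eliminating $t$ gives $h=em/A_++\lambda m^3/U_0$.
This is again a Landau equation of state, so it must have $U_{X2}=2$ and $R_{X\chi}=1$.
Eqs.(\ref{ratios}) give these values, because $1-\rho=\sigma^3=U_0$.

\subsection{The Three-Dimensional Ising Class}

The estimates $\alpha=0.1096(5)$ and $\beta=0.32653(10)$ \cite{CPRV} give $t$, $e$, $h$ and $m$ the weights $0.529$, $0.471$, $0.827$ and $0.173$.
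Apart from $te$ and $hm$, the non-constant monomials of weight less than $1.03$ are the following.
\begin{center}
\begin{tabular}{ll}
\hline
Monomials & Weights\\
\hline
$m,\ m^2,\ m^3,\ m^4,\ m^5$ & $0.173,\ 0.345,\ 0.518,\ 0.691,\ 0.864$\\
$e,\ em,\ em^2,\ em^3$ & $0.471,\ 0.644,\ 0.816,\ 0.989$\\
$t,\ tm,\ tm^2$ & $0.529,\ 0.702,\ 0.874$\\
$h,\ e^2$ & $0.827,\ 0.942$\\
\hline
\end{tabular}
\end{center}
These weights differ from one another, and from unity, by at least $0.01$, while their uncertainties are below $0.001$.
Thus $r=0$, and a polynomial of a single weight below one is a multiple of one monomial.
No monomial vanishes at $t=1$ and small $h>0$.
Also $te$ and $hm$ are linearly independent, since each vanishes on an axis where the other does not.

The class is therefore non-degenerate, and (A) and (B) apply.
However many regular constraints are imposed, and however they are tuned, exactly four scaling limits are compatible with hyperscaling, up to metric factors.

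Ref.~\cite{CPRV} also gives $\gamma=1.2373(2)$, $\nu=0.63012(16)$, $U_0=0.532(3)$, $U_2=4.76(2)$, $U_\xi=1.956(7)$ and $\alpha A_-\Gamma_-/B^2=0.02242(12)$.
Direct substitution yields $\rho\approx0.52$ and
\begin{equation}
 U_{X0}\approx2.03,\qquad U_{X\xi}\approx1.25,\qquad U_{X2}\approx4.1.
\end{equation}
The last is about twice the value at fixed hidden field.

\section{Conclusions}

Regular analytic constraints act on fields and densities as canonical transformations.
For a non-degenerate system, hyperscaling forces such a transformation to respect the weights, and in the absence of resonances only partial Legendre transformations and metric factors survive in the scaling limit.
The constrained exponents then determine the whole equation of state from the ideal one.
Involution and universality are equivalent in this case, which establishes the hypothesis of Ref.~\cite{IK1}.

Each resonance supplies a parameter which the exponents do not detect.
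For symmetric constraints this happens at $\alpha=1/2,\,2/3,\,3/4,\dots$, and the Baxter--Wu model offers a simple test of Eq.(\ref{fail}).

As in the earlier theory, the scaling form (\ref{scaling}) and Fisher's assumption on the hidden fields are inputs, which we have not derived from a lattice Hamiltonian.
We have classified homogeneous states without using stability, so the classification includes the stable outcomes but does not say when a first-order transition intervenes.
Multiplicative logarithms, finite-size amplitudes and complex fields lie outside our assumptions.

\appendix
\section{Appendix: Generic Constraints}

We show that a generic constraint preserves hyperscaling and renormalizes the most relevant fields first.
At the level of exponents, rules of this kind go back to Refs.~\cite{GrWh70,COP}.
The argument below gives the full scaling limit, and requires neither non-degeneracy nor $r=0$.

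Let $w_1>\dots>w_n$, with none equal to $1/2$, and let $n_+$ of them exceed $1/2$.
For a regular constraint with $k$ hidden fields, put $I=\{1,\dots,\min(k,n_+)\}$.
We assume two generic conditions at the origin: the matrix $\partial G_I/\partial u$ has rank $|I|$, and the quadratic form $P_{uu}$ is nonsingular on its kernel.
We claim that scaling fields and a background can be chosen so that $\Phi_0=\cF_I$.

Write $q=(x_I,g_J)$ and $p=(-g_I,x_J)$.
It suffices to show that $g'=q$ and $x'=p$ up to terms of higher weight.

Suppose first that $k\le n_+$.
Reparametrizing the hidden fields affects neither the stationary points nor the densities, so we may take $u=g_I$.
By Eq.(\ref{regular}), $g_I'=-P_u(v,0)$ and $g_J'=G_J(v,0)$ are then valid coordinates for $v$.
After the background $P(v,0)$ is subtracted,
\[
 F=-g_I'\cdot u+O(u^2)+f\bigl[u,\,g_J'+O(u)\bigr],
\]
and Eqs.(\ref{three}) become
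\begin{equation}
 g_I'=x_I+O(g_I,x_J),\quad g_J'=g_J+O(g_I),\quad x'=p+O(g_I^2,g_Ix_J).
\end{equation}
For $i\in I$ and $j\in J$ we have $w_i>1/2$ and $w_i>w_j$.
The corrections in the first two equations therefore have higher weight than the leading terms, and those in the third have weight above one.

Suppose next that $k>n_+$.
Every component of $p$ now has weight above $1/2$, and every component of $q$ has weight below $1/2$.
Consider a tangent vector at the origin with $dp=0$ and $dv=0$.
Its component $du$ lies in the kernel of $\partial G_I/\partial u$, and
\[
 P_{uu}\,du+(\partial G_I/\partial u)^{\rm T}dx_I=0.
\]
Pairing this equation with vectors in the kernel gives $du=0$.
It follows that $dx_I=0$ and $dg_J=0$, so the vector vanishes.
Hence $q\mapsto v$ is locally invertible on the surface $p=0$, and we take its inverse to define the scaling fields $g'(v)$.

The two-form in Eq.(\ref{canonical}) equals $\sum_i dp_i\wedge dq_i$ and vanishes on that surface.
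There $y\cdot dv$ is consequently the differential of an analytic function of $v$, which we subtract as the background.
We then have $g'=q+O(p)$ and $x'=M(q)p+O(p^2)$ for some matrix $M(q)$.
Comparing the terms $dp_i\wedge dq_j$ in Eq.(\ref{canonical}) at $p=0$ shows that $M$ is the identity.
The corrections to $g'$ have weight above $1/2$ and those to $x'$ have weight above one, which proves the claim.

\end{document}
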